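\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Uu}{\mathcal U}
\newcommand{\area}{\operatorname{area}}
\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{coro}[theo]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Smooth and nonsmooth Markov partitions for toral diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowen proved that Markov partitions for hyperbolic automorphisms of the $3$-torus are never smooth. We show that this fails for nonlinear maps. For every finite $r$, there is a $C^1$-open set of Anosov diffeomorphisms of the $3$-torus whose smooth members have piecewise $C^r$ Markov partitions. These maps also have $C^r$ arcs with nowhere dense orbits, which Franks and Ma\~n\'e showed to be impossible for linear maps. We also show that $r$ must be finite: no smooth Anosov diffeomorphism of the $3$-torus has a piecewise $C^\infty$ Markov partition. The examples come from a forward invariant system of walls that branch along the stable manifold of a fixed point.
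\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be an Anosov diffeomorphism of $\TT^3=\RR^3/\ZZ^3$. Replacing $f$ by its inverse if necessary, we suppose that its unstable leaves are two-dimensional. By the Franks--Manning theorem \cite[Theorem~18.6.1]{KH}, there are a hyperbolic automorphism $A$ and a homeomorphism $h$, homotopic to the identity, with $hf=Ah$. Split $\RR^3$ as the product of the unstable plane and the stable line of $A$. A \textit{rectangle} is the preimage under $h$ of a small product set $U\times J$, where $U$ and $J$ are compact and are the closures of their interiors. A \textit{Markov partition} is a finite cover by rectangles with disjoint interiors such that, for any lifts $U\times J$ and $U'\times J'$ of these products, if the interior of $AU\times AJ$ meets that of $U'\times J'$, then $AU\supset U'$ and $AJ\subset J'$. We call the partition \textit{piecewise $C^r$} if the interior of each rectangle has finitely many components and its boundary is covered by finitely many compact subsets of embedded $C^r$ surfaces.

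On the $2$-torus, Adler and Weiss \cite{AW} built Markov partitions out of parallelograms. Sinai and Bowen (see \cite{Bo75}) showed that Markov partitions exist in every dimension, but Bowen \cite{Bo78} found that, for automorphisms of $\TT^3$, they are never piecewise smooth. Cawley \cite{Ca} then showed that a hyperbolic toral automorphism has a piecewise smooth Markov partition only if a power of it is linearly covered by a product of automorphisms of $\TT^2$. A related rigidity holds for arcs. Under a hyperbolic automorphism of $\TT^3$, every $C^2$ arc (Franks \cite{Fr}), and even every nonconstant rectifiable path (Ma\~n\'e \cite{Ma}), has dense orbit. Continuous and H\"older paths need not \cite{Ha,Pr,Ir}.

All of these rigidity theorems concern linear maps, and the conjugacy $h$ does not preserve smoothness. Do they hold for Anosov diffeomorphisms of $\TT^3$ in general? We know of no earlier work that decides this. The closest nonlinear results we know, on smooth invariant submanifolds \cite{Ze} and on the minimality of strong unstable foliations \cite{ACEPWZ}, are rigidity theorems. We show that, for Markov partitions, the answer is no in every finite class of smoothness and yes in class $C^\infty$.

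\subsection{Statement of results}
Our first main result gives the examples.

\begin{theo}\label{thmSmooth}
Let $T$ be a hyperbolic automorphism of $\TT^3$ with real eigenvalues, and let $r\geq1$ be an integer. For every large enough even $m$, there is a nonempty $C^1$-open set $\Uu$ of Anosov diffeomorphisms homotopic to $T^m$ such that every $C^\infty$ diffeomorphism in $\Uu$ has piecewise $C^r$ Markov partitions of arbitrarily small diameter.

Moreover, each rectangle has connected interior, and its boundary is a finite union of faces, each of which is a compact region of a $C^r$ surface bounded by finitely many $C^r$ arcs.
\end{theo}

\begin{coro}\label{coroArc}
Every $C^\infty$ diffeomorphism in $\Uu$ has an embedded $C^r$ arc whose complete orbit is nowhere dense.
\end{coro}

\noindent Since $\Uu$ is open, it contains real-analytic diffeomorphisms. Our second main result extends Bowen's theorem to every smooth Anosov diffeomorphism of $\TT^3$, above an explicit threshold.

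\begin{theo}\label{thmNonsmooth}
Let $f$ be a $C^\infty$ Anosov diffeomorphism of $\TT^3$ with two-dimensional unstable bundle $E^u$. Let $C\geq1$ and $\kappa,\Lambda>1$ satisfy
\[
\|Df^nv\|\geq C^{-1}\kappa^n\|v\| \quad\text{and}\quad |\det (Df^n|_{E^u})|\leq C\Lambda^n
\]
for all $v\in E^u$ and $n\geq0$. If $r$ is an integer with $\kappa^r\geq\Lambda$, then $f$ has no piecewise $C^r$ Markov partition.
\end{theo}

\begin{coro}\label{coroNonsmooth}
No $C^\infty$ Anosov diffeomorphism of $\TT^3$ has a piecewise $C^\infty$ Markov partition.
\end{coro}

\subsection{Idea of proof and outline of paper}
We start from an idea of Tseng \cite{Ts}. To describe the points of $\TT^2$ whose orbits miss a parallelogram, he places two of its sides on stable segments through periodic points. These segments map into one another, so the iterates of the parallelogram cannot overlap properly, and the segments lie among the points that miss it.

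In dimension three the segments must be replaced by surfaces, which we call walls. The image of a flat wall is long and flat, and cannot remain in finitely many walls. We therefore allow the image to pass from one wall to another, as a route does on a train track. We place all the junctions on the stable manifold of a fixed point, so that junctions map into junctions, and we make the walls tangent to high order there. The map is then designed to fit the walls (Section~\ref{secWalls}).

In Section~\ref{secGeo}, the absence of proper overlaps gives a Markov partition, as in \cite{AW}. A graph transform of the kind used by Hirsch, Pugh and Shub \cite{HPS} shows that the walls stay smooth under perturbation. Section~\ref{secCont} proves Theorem~\ref{thmNonsmooth}. There we show that very smooth walls cannot branch, and that walls without branching would be dense. The use of self-similarity to restrict smooth boundaries goes back to \cite{Bo78,Ca}.

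We use the same letter for a map of $\TT^3$ and its lift, and for a subset of $\TT^3$ and its preimage in $\RR^3$. A hyperbolic matrix in $GL_3(\ZZ)$ has irreducible characteristic polynomial. Hence no proper invariant subspace contains a nonzero integer vector, and each half of a real eigenline is dense in $\TT^3$.

\section{Constructing the walls for $T$}\label{secWalls}

Passing to $T^{2}$ or $T^{-2}$, we may assume that $T$ has positive eigenvalues, two of them greater than $1$. They are distinct by irreducibility. Let $(x,y,s)$ be coordinates along the eigenlines, in decreasing order of eigenvalue. We call $s$ the \textit{height} and put $\pi=(x,y)$. Let $e$ be the unit vector of the $y$-axis. The \textit{width} of an arc is the length of its projection to the $x$-axis. Put
\[
Z_t:=\{n\in\ZZ^3:|s(n)|\leq t\}.
\]
The group $\pi(\ZZ^3)$ is dense in the plane. Scale $s$ so that $1\in s(\ZZ^3)$. Scale $y$ so that, for both signs, $y\pm x$ is injective on $\ZZ^3$ and the image of $\ZZ^3$ under $(y\pm x,s)$ is dense in $\RR^2$. By Kronecker's theorem, this excludes only countably many scalings. Fix an odd integer $\beta\geq r+2$.

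\subsection{The walls}
Let $\ell_\pm(L):=\{(x,\pm x):|x|\leq L\}$.

\begin{lemm}\label{lemmCross}
There is an $L_0$ such that, for every $s_0\in\RR$, every segment of slope $\mp1$ and width $1$ meets $\ell_\pm(L_0)+\pi(n)$ for some $n\in\ZZ^3$ with $|s(n)-s_0|<1/2$.
\end{lemm}

\begin{proof}
Fix the segment and $s_0$. By density, there is an $n$ with $|s(n)-s_0|<1/2$ such that the line of slope $\pm1$ through $\pi(n)$ crosses the segment at an interior point. This is an open condition. Modulo $\ZZ^3$, the pairs consisting of a segment and a height form a compact space, and the lemma follows.
\end{proof}

Fix $L\geq L_0+100$ such that $2L$ is not of the form $|x(n)\pm y(n)|$. We identify a function of $x$ with its graph.

\begin{lemm}\label{lemmCurves}
There are $C^\infty$ functions $\gamma_+$, strictly increasing, and $\gamma_-$, strictly decreasing, each defined on a compact interval and each with finitely many \emph{marked points}, such that the following hold.
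\begin{enumerate}
\item The ends of the intervals are within $1/100$ of $-L$ and $L$, and $|\gamma_\pm(x)\mp x|\leq1/100$.
\item The marked points lie in $\pi(\ZZ^3)$ and include the origin and both endpoints.
\item There is a $\rho>0$ such that, at each marked point $(x_0,y_0)$ of $\gamma_\pm$, we have $\gamma_\pm(x)=y_0\pm(x-x_0)^\beta$ for $|x-x_0|\leq\rho$.
\item For $n\in Z_2\setminus\{0\}$, the curves $\gamma_\pm$ and $\gamma_\pm+\pi(n)$ are disjoint.
\item For $n\in Z_2$, the curves $\gamma_+$ and $\gamma_-+\pi(n)$ have at most one common point. On both curves, it is a marked point other than an endpoint.
\end{enumerate}
\end{lemm}

\begin{proof}
Only finitely many $n\in Z_2$ have $|\pi(n)|\leq10L$, and the others play no role. The straight segments $\ell_\pm:=\ell_\pm(L)$ satisfy (4), because $y\mp x$ is injective on $\ZZ^3$. If $\ell_+$ meets $\ell_-+\pi(n)$, the crossing has abscissa $(x(n)+y(n))/2$ on $\ell_+$ and corresponds to the abscissa $(y(n)-x(n))/2$ on $\ell_-$. These abscissas are interior, and they differ for different $n$.

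Move each crossing slightly to a point $v_n\in\pi(\ZZ^3)$, with $v_0=0$. Mark $v_n$ for $\gamma_+$ and $v_n-\pi(n)$ for $\gamma_-$. Also move the four endpoints slightly into $\pi(\ZZ^3)$ and mark them. Now interpolate by strictly monotone functions that satisfy (3) and are uniformly close to $\pm x$. If they are close enough, disjoint segments give disjoint curves. An increasing and a decreasing graph meet at most once, so (5) holds.
\end{proof}

Define
\[
P_\pm:=\gamma_\pm\times[-1,1],\qquad K:=(P_+\cup P_-)+\ZZ^3 .
\]
The integer translates of $P_+$ and $P_-$ are the \textit{walls}. Distinct walls meet only over marked points, hence only in the stable manifold of the fixed point $0$ of $T$. An \textit{edge} is an arc of $\gamma_\pm$ between consecutive marked points. Let $d$ be the least width of an edge, and let $M$ exceed $\max|\gamma_\pm'|$.

By Lemma~\ref{lemmCurves} and compactness, there is a $t_0>0$ with the following property. If $p,p+te\in K$ and $0<t\leq t_0$, then these two points lie on walls of opposite signs that meet over a marked point $(x_0,y_0)$, and
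\begin{equation}\label{eqnNear}
|x(p)-x_0|\leq\min(\rho,d/4).
\end{equation}

We now choose the power. Let $A:=T^m$ have eigenvalues $\lambda>\mu>1>\nu$. For all large $m$, we have $An\in Z_{1/2}$ for every marked point $\pi(n)$, and
\begin{equation}\label{eqnLarge}
\frac{M\mu}{\lambda}\leq\frac1{10},\quad \lambda d\geq400,\quad \nu<\frac14,\quad (\mu-1)t_0>28,\quad \lambda^\beta\geq4(2\lambda)^{r+1}.
\end{equation}
Fix such an $m$.

\subsection{Routes}
A \textit{track} is a curve $\gamma_\pm+\pi(n)$ with $n\in Z_{1/2}$. It is \textit{rising} or \textit{falling} according to the sign, and its \textit{core} is the part where $|x-x(n)|\leq L_0+1$. Lemma~\ref{lemmCross}, Lemma~\ref{lemmCurves}(1) and the intermediate value theorem show that
\begin{equation}\label{eqnTurn}
\text{every arc of width $2$ of a track meets the core of a track of the opposite sign.}
\end{equation}
A \textit{route} is a continuous function whose graph is a finite union of arcs of tracks. It can change tracks only at marked points, so it is of class $C^{\beta-1}$. For every route $\Gamma$, we have $\Gamma\times[-1/2,1/2]\subset K$.

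The linear image of $\gamma_\pm$ is the graph of $G_\pm(X):=\mu\gamma_\pm(X/\lambda)$, and $|G_\pm'|\leq1/10$. We approximate it by a route.

\begin{lemm}\label{lemmRoute}
There are routes $\Gamma_\pm$, with the same domains as $G_\pm$, such that $\Delta_\pm:=\Gamma_\pm-G_\pm$ satisfies $|\Delta_\pm|\leq14$ and the following hold. Let $\pi(n)$ be a marked point of $\gamma_\pm$, and let $X_0:=x(An)$.
\begin{enumerate}
\item For $|X-X_0|\leq10$, the route $\Gamma_\pm$ follows the track $\gamma_\pm+\pi(An)$.
\item For $10\leq X-X_0\leq\lambda d/4$ we have $\pm\Delta_\pm(X)\geq4$, and for $10\leq X_0-X\leq\lambda d/4$ we have $\pm\Delta_\pm(X)\leq-4$.
\end{enumerate}
\end{lemm}

\begin{proof}
We treat the sign $+$, the other being symmetric, and work one edge at a time. Let the edge run from $\pi(n)$ to $\pi(n')$, and put $X_0:=x(An)$ and $X_1:=x(An')$. Write $\Delta$ for the difference between the route under construction and $G_+$. Along a rising arc of width $u$, the function $\Delta$ increases by between $0.9u-0.02$ and $1.1u+0.02$. Along a falling arc, it decreases by such an amount.

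Start on $\gamma_++\pi(An)$ at $X_0$, where $\Delta=0$, and follow this track for width $10$. Using (\ref{eqnTurn}), turn onto the core of a falling track within a further width $2$. Then alternate between two rules.
\begin{itemize}
\item On a falling track, continue until $\Delta\leq7$, and then turn onto the core of a rising track within width $2$.
\item On a rising track, continue until $\Delta\geq8$, and then turn onto the core of a falling track within width $2$.
\end{itemize}
Each leg after the first has width between $1/2$ and $10$. Since tracks extend more than $98$ beyond their cores, the process can be continued as far as we like. It gives a route with $4\leq\Delta\leq14$ to the right of $X_0+10$. In the same way, starting on $\gamma_++\pi(An')$ at $X_1$ and moving left, we get a second route with $-14\leq\Delta\leq-4$ to the left of $X_1-10$.

Follow the first route until its first turn onto a falling track after the midpoint of $[X_0,X_1]$. This turn comes within $20$ of the midpoint. Now stay on that track. Within width $40$ the value of $\Delta$ would drop below $-14$, so we meet the second route. Follow the second route from there to $X_1$. Since $X_1-X_0\geq400$, the result has the required properties. By (1), the routes for adjacent edges fit together.
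\end{proof}

\subsection{The diffeomorphism}
Near $P_\pm$, define
\[
\varphi_\pm(x,y,s):=\Gamma_\pm(\lambda x)+\lambda^\beta\big(y-\gamma_\pm(x)\big)-\mu y .
\]
By Lemmas~\ref{lemmCurves}(3) and~\ref{lemmRoute}(1), over a neighborhood of a marked point $(x_0,y_0)$ we have
\begin{equation}\label{eqnGerm}
\varphi_\pm=(\lambda^\beta-\mu)(y-y_0).
\end{equation}
We use (\ref{eqnGerm}) to define $\varphi_\pm$ slightly beyond the endpoints. Transport these functions to the other walls by integer translations. By (\ref{eqnGerm}), they agree near the points where two walls meet. So they define a $C^1$ function $\varphi_0$ on a neighborhood of $K$ in $\TT^3$.

\begin{lemm}\label{lemmOrder}
If $p,p+te\in K$ and $t>0$, then $\mu t+\varphi_0(p+te)-\varphi_0(p)>t$.
\end{lemm}

\begin{proof}
On $P_\pm$ we have $\varphi_0=\Delta_\pm(\lambda x)$, so $|\varphi_0|\leq14$ on $K$. By (\ref{eqnLarge}), this settles the case $t>t_0$. Otherwise (\ref{eqnNear}) holds. Suppose that $u:=x(p)-x_0>0$; the case $u<0$ is symmetric. Then $p+te$ is on the rising wall, $p$ is on the falling wall, and $t=\gamma_+(u)-\gamma_-(u)$.

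If $\lambda u\geq10$, then $\varphi_0(p+te)-\varphi_0(p)\geq8$ by Lemma~\ref{lemmRoute}(2). If $\lambda u\leq10$, then, by Lemma~\ref{lemmRoute}(1), the left-hand side of the desired inequality equals $\gamma_+(\lambda u)-\gamma_-(\lambda u)$. This exceeds $t$ because $\gamma_+-\gamma_-$ is strictly increasing.
\end{proof}

\begin{lemm}\label{lemmExtend}
There is a $C^1$ function $\varphi$ on $\TT^3$ that equals $\varphi_0$ near $K$ and satisfies $\mu+\partial_y\varphi>1$ everywhere.
\end{lemm}

\begin{proof}
There are a number $c\in(0,\mu-1)$ and a compact neighborhood $K'$ of $K$ such that
\[
\varphi_0(p+te)-\varphi_0(p)\geq-ct\qquad\text{whenever } t\geq0 \text{ and } p,\,p+te\in K'.
\]
For small $t$, this holds because $\partial_y\varphi_0>0$. For large $t$, it holds because $\varphi_0$ is bounded. For the remaining compact range of $t$, it follows from Lemma~\ref{lemmOrder} by compactness. Put
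\[
\varphi_1(p):=\min\Big\{\max_{K'}|\varphi_0|,\ \inf\{\varphi_0(p+te)+ct: t\geq0,\ p+te\in K'\}\Big\}.
\]
This function is bounded and lower semicontinuous, and it equals $\varphi_0$ on $K'$. It satisfies $\varphi_1(p+te)-\varphi_1(p)\geq-ct$ for all $p$ and all $t\geq0$. So its convolution $\varphi_2$ with a smooth approximate identity satisfies $\partial_y\varphi_2\geq-c$.

Let $\chi:\TT^3\to[0,1]$ be smooth, equal to $1$ near $K$, and supported in the interior of $K'$. Put $\varphi:=\chi\varphi_0+(1-\chi)\varphi_2$. Then $\partial_y\varphi\geq-c-|\partial_y\chi|\,|\varphi_0-\varphi_2|$. The last term is uniformly small when the approximate identity is concentrated enough.
\end{proof}

\begin{prop}\label{propModel}
The map $f_0(p):=Ap+\varphi(p)e$ is a $C^1$ Anosov diffeomorphism homotopic to $A$, and $f_0(K)\subset K$. Every segment parallel to the $s$-axis that lies in a wall is mapped onto another such segment, and it lies in a stable leaf of $f_0$.
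\end{prop}

\begin{proof}
The lift maps each line parallel to $e$ diffeomorphically onto another one, and it acts on $(x,s)$ by $(\lambda x,\nu s)$. So $f_0$ is a diffeomorphism. The only off-diagonal entries of $Df_0$ are $\partial_x\varphi$ and $\partial_s\varphi$, and we can make them as small as we like by rescaling $y$. The diagonal entries are $\lambda>1$, $\mu+\partial_y\varphi>1$ and $\nu<1$. Hence $f_0$ is Anosov by the cone criterion. Finally,
\[
f_0(x,\gamma_\pm(x),s)=(\lambda x,\Gamma_\pm(\lambda x),\nu s),
\]
and $\Gamma_\pm\times[-1/2,1/2]\subset K$. The remaining assertions follow by iterating this formula.
\end{proof}

\section{The geometry of the walls}\label{secGeo}

\subsection{No proper overlaps}
Given a system of walls, we call the components of its complement in a plane of constant height \textit{tiles}.

\begin{lemm}\label{lemmTiles}
The tiles of $K$ have uniformly bounded diameter.
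\end{lemm}

\begin{proof}
Take a point at height $s_0$. Apply Lemma~\ref{lemmCross} to the four segments of width $1$ that lie on the two diagonals through the point, at $x$-distance between $1$ and $2$ from it. We obtain two rising and two falling walls that are present at height $s_0$. Each of them extends more than $98$ in both directions from the place where it meets the diagonal. Together they enclose the point in a region of diameter at most $10$.
\end{proof}

Let $h_0$ be the conjugacy with $h_0f_0=Ah_0$ whose lift is at bounded distance from the identity. The function $s\circ h_0-s$ is bounded and is multiplied by $\nu$ under $f_0$, so it vanishes. By Proposition~\ref{propModel}, it follows that $h_0(P_\pm)$ is the product of an arc with $[-1,1]$.

Fix a small $\varepsilon>0$. By Lemma~\ref{lemmTiles}, there is a $k$ such that the tiles of
\[
W:=A^{-k}h_0(K)
\]
have diameter at most $\varepsilon$. The set $W$ is a locally finite union of walls, each the product of an arc with an interval whose ends lie in $s(\ZZ^3)$. Its intersection with each plane of constant height is a locally finite graph, and $AW\subset W$.

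Let $D_0$ be the union of the closures of those tiles at height $0$ that meet a large disc about the origin, and put $D:=D_0+\ZZ^3$. If the disc is large enough, then
\begin{enumerate}
\item[(a)] $A^{-1}D\subset D$;
\item[(b)] every segment of length $\varepsilon$ parallel to the $s$-axis meets $D$;
\item[(c)] $D$ contains the closed $2\varepsilon$-neighborhood, in its plane, of the top arc and of the bottom arc of every wall of $W$.
\end{enumerate}
Here (b) holds by compactness, because $\pi(\ZZ^3)$ and $s(\ZZ^3)$ together give a dense unstable leaf transverse to the $s$-axis. Note that a tile either lies in $D$ or is disjoint from it.

\begin{prop}\label{propMarkov}
The components of the complement of $W\cup D$ are prisms $V\times(a,b)$, where $V$ is a tile at every height in $(a,b)$ and $b-a\leq\varepsilon$. Their closures form a Markov partition for $A$.
\end{prop}

\begin{proof}
Let $(p,s_0)\notin W\cup D$. Let $(a,b)$ be the largest interval containing $s_0$ such that $\{p\}\times(a,b)$ misses $D$. By (b), its length is at most $\varepsilon$. By (c), no wall whose arc comes within $2\varepsilon$ of $p$ begins or ends at a height in $(a,b)$. So the tile $V$ containing $p$ is the same at all these heights, and $V\times(a,b)$ misses $W\cup D$.

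We claim that $V\times\{b\}\subset D$. If some wall whose arc comes within $\varepsilon$ of $p$ begins or ends at height $b$, this follows from (c). Otherwise $V$ is still a tile at height $b$, and it contains the point $(p,b)$ of $D$. The same argument applies at height $a$. Hence the prism is a component. By local finiteness, there are finitely many prisms modulo $\ZZ^3$.

Now suppose that the image of a prism $V\times(a,b)$ meets a prism $V'\times(a',b')$. At a common height, the connected set $V'$ meets $AV$. It misses the boundary of $AV$, which lies in $AW\subset W$. So $V'\subset AV$. If $a'$ or $b'$ were in $(\nu a,\nu b)$, then the image of the first prism would meet $D$. By (a), so would the first prism itself, which is false. So $(\nu a,\nu b)\subset(a',b')$. Taking closures gives the Markov property.
\end{proof}

\subsection{The walls stay smooth}
Extend $\gamma_\pm$ slightly past its endpoints by the formula of Lemma~\ref{lemmCurves}(3), and enlarge the interval $[-1,1]$ slightly. This gives an open surface $P_\pm^*\supset P_\pm$. We may assume that its closure lies in the open set where $\varphi=\varphi_0$. By (\ref{eqnGerm}), we may also assume that $f_0(P_\pm^*)\subset K$.

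By structural stability, every $g$ that is $C^1$-close to $f_0$ is Anosov and satisfies $gH=Hf_0$ for a homeomorphism $H$ close to the identity.

\begin{prop}\label{propPersist}
There is a $C^1$-neighborhood $\Uu$ of $f_0$ such that, for every $C^\infty$ diffeomorphism $g\in\Uu$, the sets $H(P_\pm^*)$ are $C^r$ surfaces.
\end{prop}

\begin{proof}
Write $P^*$ for either surface. Rescale $y$ so that $M=1/100$, write points as $(u,y)$ with $u=(x,s)$, and use the maximum norm.

For $n\geq1$, the set $f_0^n(P^*)$ is contained in $K$. By Proposition~\ref{propModel}, it is the product of the graph of a function of $x$ with an interval of heights. The graph is made of arcs of translates of $\gamma_\pm$. Hence, for all $p,q\in P^*$ and $n\geq0$,
\begin{equation}\label{eqnLip}
|y(f_0^nq)-y(f_0^np)|\leq\tfrac1{100}\|u(f_0^nq)-u(f_0^np)\|.
\end{equation}

Choose $\delta>0$ such that $\varphi=\varphi_0$ on the $2\delta$-neighborhood of $K\cup P^*$. On this neighborhood $\partial_s\varphi=0$, $\mu+\partial_y\varphi=\lambda^\beta$, and $|\partial_x\varphi|\leq(\lambda+\lambda^\beta)M\leq\lambda^\beta/50$. Choose $\Uu$ so that, for $g\in\Uu$, the map $H$ is within $\delta/10$ of the identity and, on this neighborhood,
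\begin{equation}\label{eqnCone}
\|u(Dg\,v)\|\leq2\lambda\|v\|,\qquad |y(Dg\,v)-\lambda^\beta y(v)|\leq\tfrac1{10}\lambda^\beta\|v\| .
\end{equation}

\medskip\noindent\textit{Step 1: $H(P^*)$ is a graph.}
Let $p\neq q$ be in $P^*$, and put $z_n:=g^nHq-g^nHp$. We claim that $|y(z_n)|<\|u(z_n)\|$ for all $n\geq0$.

Suppose that the reverse inequality holds for some $n$. By (\ref{eqnCone}), as long as $\|z_n\|\leq\delta$, the reverse inequality passes to $n+1$ and $|y(z_n)|$ at least doubles. So at some time $j$ we have $|y(z_j)|\geq\|u(z_j)\|$ and $|y(z_j)|>\delta$. But $z_j=Hf_0^jq-Hf_0^jp$, so (\ref{eqnLip}) gives
\[
|y(z_j)|\leq\tfrac1{100}\big(\|u(z_j)\|+\delta/5\big)+\delta/5<|y(z_j)|,
\]
a contradiction. This proves the claim.

By the claim and invariance of domain, $H(P^*)$ is the graph of a $1$-Lipschitz function $y=\omega(u)$ on an open set. The claim and (\ref{eqnCone}) also give
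\begin{equation}\label{eqnSlow}
\|z_{n+1}\|\leq2\lambda\|z_n\|\qquad\text{whenever }\|z_n\|\leq\delta .
\end{equation}

\medskip\noindent\textit{Step 2: comparison graphs.}
Fix $p\in P^*$ and $0<t<\delta$, and put $p_n:=g^nHp$. Let $N$ be the largest integer with $(2\lambda)^Nt\leq\delta$. For $0\leq n\leq N$, let $B_n$ be the cube of radius $(2\lambda)^nt$ about $p_n$, and let $Q_n$ be its projection to the $u$-plane. By (\ref{eqnCone}), $u(gB_n)\subset Q_{n+1}$ for $n<N$.

We define smooth $1$-Lipschitz functions $w_n$ on $Q_n$, with graphs through $p_n$, by downward induction. Let $w_N$ be constant. Given $w_{n+1}$, put
\[
E:=y\circ g-w_{n+1}\circ u\circ g\qquad\text{on }B_n.
\]
Then $E(p_n)=0$. By (\ref{eqnLarge}) and (\ref{eqnCone}), we have $\partial_yE\geq\lambda^\beta/2$ and $\|\partial_uE\|\leq\lambda^\beta/2$. So the zero set of $E$ is the graph of a function $w_n$ as required. Moreover, the $y$-distance from a point of $B_n$ to the graph of $w_n$ is at most $2\lambda^{-\beta}$ times the $y$-distance from its image to the graph of $w_{n+1}$.

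Differentiate the identity $E(u,w_n(u))=0$ a total of $j$ times, where $2\leq j\leq r+1$. The term containing $D^jw_n$ is $\partial_yE\cdot D^jw_n$. The term containing $D^jw_{n+1}$ has norm at most $(2\lambda)^j\|D^jw_{n+1}\|$. All other terms involve only derivatives of $g$ and lower derivatives of $w_n$ and $w_{n+1}$. By (\ref{eqnLarge}) and induction on $j$, we obtain
\[
\sup\|D^jw_n\|\leq\tfrac12\sup\|D^jw_{n+1}\|+C_j,
\]
where $C_j$ depends only on $g$. Thus the derivatives of $w_0$ of orders $1$ to $r+1$ are bounded independently of $p$ and $t$.

\medskip\noindent\textit{Step 3: conclusion.}
By (\ref{eqnSlow}), a point of $H(P^*)$ over $Q_0$ has its $n$-th iterate in $B_n$ for all $n\leq N$. Therefore, wherever $\omega$ is defined on $Q_0$,
\[
|\omega-w_0|\leq\delta(2\lambda^{-\beta})^N\leq\delta(2\lambda)^{-(r+1)N}=O(t^{r+1}).
\]
By Taylor's theorem, on every small square of radius $t$ in its domain, $\omega$ is within $O(t^{r+1})$ of a polynomial of degree at most $r$, with a uniform constant. By Campanato's theorem \cite{Cam}, a continuous function with this property is $C^r$.
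\end{proof}

\subsection{Proofs for the examples}

\begin{proof}[Proof of Theorem~\ref{thmSmooth}]
Let $g\in\Uu$ be $C^\infty$. The homeomorphism $Hh_0^{-1}$ conjugates $A$ to $g$, so it carries the partition of Proposition~\ref{propMarkov} to a Markov partition for $g$. Its diameter tends to $0$ with $\varepsilon$. Each rectangle is the closure of a connected open set, so its interior is connected.

Consider a rectangle $\overline V\times[a,b]$ for $A$. Since $V$ is a bounded face of a locally finite plane graph, the boundary of $\overline V$ is a finite union of arcs $\alpha$, with each $\alpha\times[a,b]$ contained in a single wall of $W$. The image of $\alpha\times[a,b]$ lies in a translate of $g^{-k}H(P_\pm^*)$, which is a $C^r$ surface by Proposition~\ref{propPersist}. This surface contains a stable segment through each of its points, so it is transverse to the unstable leaves. The face is thus bounded by two stable segments and by two $C^r$ arcs in unstable leaves. The images of $\overline V\times\{a\}$ and $\overline V\times\{b\}$ are regions in unstable leaves, which are smooth, and they are bounded by these $C^r$ arcs.
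\end{proof}

\begin{proof}[Proof of Corollary~\ref{coroArc}]
By (\ref{eqnGerm}), near the origin $f_0$ is the map $(\lambda x,\lambda^\beta y,\nu s)$. So a short arc $\alpha\subset\gamma_+\times\{0\}$ around the origin satisfies $f_0^{-1}\alpha\subset\alpha$, and its complete orbit lies in $K$. The arc $H(\alpha)$ lies in the transverse intersection of $H(P_+^*)$ with an unstable leaf, so it is $C^r$. Its orbit lies in the compact nowhere dense set $H(K)$.
\end{proof}

\section{A unique continuation argument}\label{secCont}

In this section we prove Theorem~\ref{thmNonsmooth}. Let $f$ and $r$ be as in the theorem, and note that $r\geq2$ because $\Lambda\geq\kappa^2$. Assume that $f$ has a piecewise $C^r$ Markov partition. We keep $h$ and $A$ from the introduction, and write $\pi$ and $s$ for the projections onto the unstable plane and the stable line of $A$. The unstable leaves of $f$ in $\RR^3$ are the level sets of $s\circ h$. Discs, distances and areas in a leaf are measured intrinsically.

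For each rectangle $h^{-1}(U\times J)$, the interior of $U$ has finitely many components, and $J$ is a finite union of nondegenerate intervals. Let $K$ now denote the union of the sets $h^{-1}(\partial U\times J)$, and let $Y$ be the union of the sets $h^{-1}(U\times\partial J)$. The set $K$ is compact and is nowhere dense in each unstable leaf. The Markov property gives \cite[Proposition~3.15]{Bo75}
\[
f(K)\subset K,\qquad f^{-1}(Y)\subset Y .
\]
In $\TT^3$, the set $Y$ lies in finitely many unstable leaves, and these are permuted by $f$. Each of them contains exactly one periodic point. Let $Q$ be the set of these points. Then $Q$ is invariant, each leaf contains at most one point of $Q$, and $Y$ lies within bounded leaf distance of $Q$.

\subsection{Walls cannot branch}

\begin{lemm}\label{lemmThin}
There is a $c_0>0$ with the following property. Let $\Omega$ be an open subset of an unstable leaf, let $z\in\Omega$, and let $0<t<1$. If the disc $B(z,t)$ misses $Q$ and $\partial\Omega\cap B(z,t)\subset K$, then $\area\Omega\geq c_0t^r$.
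\end{lemm}

\begin{proof}
Consider the sets $h^{-1}(V\times\{\sigma\})$, where $V$ is a component of the interior of some $U$ and $\sigma\in J$. There are finitely many $V$, and $h$ is a uniformly continuous homeomorphism. So these sets have diameter at most some $R_1$ and area at least some $a>0$. Let $R_2$ bound the leaf distance from points of $Y$ to $Q$. Let $n$ be the least integer with $C^{-1}\kappa^nt\geq R:=R_1+R_2+2$. Then $f^nB(z,t)$ contains $B(f^nz,R)$, and this disc misses $Q$.

Pick a point of $f^n\Omega\setminus K$ within distance $1$ of $f^nz$. It lies in one of the sets $V':=h^{-1}(V\times\{\sigma\})$. This set lies in $B(f^nz,R_1+1)$, so it misses $Y$. Hence it lies in the interior of a rectangle, and so it misses $K$. But $\partial(f^n\Omega)\cap B(f^nz,R)\subset f^nK\subset K$. Since $V'$ is connected, $V'\subset f^n\Omega$. Thus
\[
a\leq C\Lambda^n\area\Omega\leq C\kappa^{rn}\area\Omega,
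\]
and $\kappa^n\leq\kappa CR/t$.
\end{proof}

Call a unit-speed $C^r$ arc that lies in $K$ and in one unstable leaf a \textit{wall arc}.

\begin{lemm}\label{lemmBounds}
Wall arcs exist, and their derivatives up to order $r$ are uniformly bounded.
\end{lemm}

\begin{proof}
Cover $K$ by finitely many compact subsets $S_i$ of $C^r$ surfaces. Let $S_i'$ be the compact set of points of $S_i$ at which the tangent plane contains the stable direction. The set $K$ is a union of nondegenerate stable segments. By the Baire category theorem, a dense set of points of each such segment have a neighborhood in the segment that lies in a single $S_i$. These points belong to $S_i'$. Hence $K\subset\bigcup_iS_i'$.

At points of $S_i'$, the surface is uniformly transverse to the unstable leaves, which are uniformly smooth. So it meets them locally in $C^r$ curves whose derivatives in arc length, up to order $r$, are uniformly bounded. By the Baire category theorem again, a wall arc follows one of these curves near each of a dense set of parameters. The bounds extend to all parameters by continuity.

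For existence, note that a set $h^{-1}(\partial U\times\{\sigma\})$ separates its leaf, so it is not totally disconnected. It is a finite union of compact sets, each contained in one of the curves above. One of these compact sets is therefore not totally disconnected, and so contains an arc.
\end{proof}

Let $X$ be the set of curves $c:\RR\to\RR^3$ that are limits, in $C^{r-1}$ on compact sets, of wall arcs defined on intervals exhausting $\RR$. Each such curve has unit speed and lies in $K$ and in one unstable leaf. Give $X$ the metric
\[
\operatorname{dist}(c,c'):=|c(0)-c'(0)|+\sum_{j\geq1}2^{-j}\min\big(1,\|c-c'\|_{C^{r-1}[-j,j]}\big).
\]
The iterates of a wall arc become arbitrarily long. So Lemma~\ref{lemmBounds} and the Arzel\`a--Ascoli theorem show that $X$ is nonempty and that $X/\ZZ^3$ is compact.

A \textit{shift} of $c$ is a curve $c(\cdot+\tau)$. Let $f_*c$ be $f\circ c$, parametrized by arc length from $f(c(0))$. The shifts and $f_*$ preserve $X$. By compactness, $f_*$ and the shifts with $|\tau|\leq1$ are uniformly equicontinuous. Let $\sigma(c)$ be the constant value of $s\circ h$ on $c$.

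\begin{lemm}\label{lemmUnique}
If two curves of $X$ agree on an interval, then they are equal.
\end{lemm}

\begin{proof}
Suppose not, and consider an endpoint of a maximal interval on which they agree. In a smooth chart of their common leaf, centered there, the curves are the graphs of two $C^{r-1}$ functions of a coordinate $\xi$. These functions agree for $\xi\leq0$, so their difference is $o(\xi^{r-1})$. They differ at arbitrarily small values $\xi=t>0$.

For such a $t$, let $\Omega$ be the set of points strictly between the graphs over $(0,2t)$, and pick $z\in\Omega$ over $t$. Then $\area\Omega=o(t^r)$. For small $t$, a disc about $z$ of radius comparable to $t$ misses $Q$ and meets $\partial\Omega$ only in the two graphs. This contradicts Lemma~\ref{lemmThin}.
\end{proof}

\begin{lemm}\label{lemmDiscrete}
There is a $\delta\in(0,1)$ such that, if $c,c'\in X$ satisfy $\sigma(c)=\sigma(c')$ and $\operatorname{dist}(c,c')\leq\delta$, then $c'$ is a shift of $c$.
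\end{lemm}

\begin{proof}
Use a chart of the common leaf that is centered at $c(0)$ and has uniformly bounded distortion. By Lemma~\ref{lemmBounds}, an arc of $c$ is a graph over $[-\rho_0,\rho_0]$, where $\rho_0>0$ does not depend on $c$. If $\delta$ is small, the same holds for $c'$, with the same direction of travel. The area between the two graphs tends to $0$ with $\delta$.

The leaf contains at most one point of $Q$. So, over at least one of the intervals $[\rho_0/4,\rho_0/2]$ and $[-\rho_0/2,-\rho_0/4]$, all points between the graphs are at a definite distance from $Q$. For small $\delta$, Lemma~\ref{lemmThin} forces the graphs to agree over that interval. Now apply Lemma~\ref{lemmUnique}.
\end{proof}

\subsection{Proofs for the obstruction}

\begin{proof}[Proof of Theorem~\ref{thmNonsmooth}]
Choose $\varepsilon\in(0,\delta)$ so that $f_*$ and the shifts with $|\tau|\leq1$ take $\varepsilon$-close pairs to $\delta$-close pairs. For all small enough $\eta>0$, the following holds:
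\begin{equation}\label{eqnImprove}
\begin{gathered}
\text{if }\operatorname{dist}(c,c')\leq\delta\text{ and }|\sigma(c)-\sigma(c')|\leq\eta,\\
\text{then some shift of $c'$ is within $\varepsilon$ of $c$.}
\end{gathered}
\end{equation}
Indeed, a sequence of counterexamples with $\eta\to0$ would have, modulo $\ZZ^3$, a limit contradicting Lemma~\ref{lemmDiscrete}.

Fix such an $\eta$. Call $(c,c')$ \textit{parallel} if $|\sigma(c)-\sigma(c')|\leq\eta$ and some shift of $c'$ is within $\varepsilon$ of $c$. By (\ref{eqnImprove}), a parallel pair remains parallel when $c$ is shifted. Since $A$ contracts heights, it also remains parallel when $f_*$ is applied to both curves. Hence, for every $n\geq0$, each point of $f^nc$ is within distance $1$ of $f^nc'$.

Now $h$ is at bounded distance from the identity. So each point of $A^n\pi h(c)$ is within a fixed distance of $A^n\pi h(c')$. Since $A^{-1}$ contracts the unstable plane, we conclude that
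\begin{equation}\label{eqnParallel}
\pi h(c)\subset\overline{\pi h(c')}\qquad\text{for every parallel pair }(c,c').
\end{equation}

By applying $f_*$ repeatedly, we find curves in $X$ of arbitrarily large, possibly infinite, diameter. Since $X/\ZZ^3$ is compact, the pigeonhole principle gives a curve $c\in X$ and a nonzero $v\in\ZZ^3$ such that $(c,c+v)$ is parallel. In particular, $0<|s(v)|\leq\eta$.

Let $F$ be the closure of $\pi h(c)$. By (\ref{eqnParallel}), we have $F-\pi(v)\subset F$. Fix $p\in F$. Then $(p-j\pi(v),\sigma(c))\in h(K)$ for all $j\geq0$. Translating by $jv$ gives
\[
(p,\ \sigma(c)+js(v))\in h(K)\qquad\text{for all }j\geq0.
\]
So every point of a stable half-line is within $\eta$ of $h(K)$. This half-line is dense in $\TT^3$, and $\eta$ is arbitrarily small. Hence $K=\TT^3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coroNonsmooth}]
One of $f$ and $f^{-1}$ has a two-dimensional unstable bundle, and the two maps have the same Markov partitions. Apply Theorem~\ref{thmNonsmooth} with $r$ large.
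\end{proof}

\begin{rema}
Taking products with automorphisms of $\TT^2$, Theorem~\ref{thmSmooth} gives piecewise $C^r$ Markov partitions on every torus of odd dimension at least $3$. By \cite{Ca}, there are no linear examples with piecewise smooth partitions in these dimensions. We do not know whether examples exist on $\TT^3$ when the linear part has nonreal eigenvalues, or whether the arc in Corollary~\ref{coroArc} can be $C^\infty$.
\end{rema}

\end{document}
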